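\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{A Short Proof of the Classification of the\\ Irreducible Triangulations of the Klein Bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the Klein bottle has exactly 29 irreducible triangulations. We sort them by the length of a shortest equator. If this length is at least 6, the triangulation consists of three layers of six faces. Otherwise it consists of two M\"obius bands from a short list, joined along their boundaries. No computer is used.
\end{abstract}

\section{Introduction}

A \emph{triangulation} of the Klein bottle is a simple graph embedded in it with every face bounded by a \emph{triangle}, that is, by a cycle of length 3. Triangulations related by a homeomorphism are \emph{equivalent}. Contracting an edge gives a new triangulation exactly when the edge lies in no triangle other than its two faces. Thus a triangulation is \emph{irreducible} if each of its edges lies in a nonfacial triangle. The \emph{link} of a vertex is the cycle formed by the edges opposite it in its faces. The \emph{apexes} of an edge are the third vertices of its faces.

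We use the following standard facts about curves (see, for example, \cite[Appendix A]{MP}). A simple closed curve on the Klein bottle is \emph{essential} if it bounds no disk. It is then a \emph{meridian} (two-sided and nonseparating), a \emph{longitude} (one-sided), or an \emph{equator} (the common boundary of two M\"obius bands). Two two-sided curves cannot cross exactly once. The Klein bottle is the quotient of an infinite cylinder by an orientation-reversing shift $\tau$. A closed curve has \emph{winding number} $k$ if it lifts to a path from a point $x$ to $\tau^kx$. Meridians, longitudes, and equators have winding numbers $0$, $\pm1$, and $\pm2$. In a M\"obius band, an arc with both ends on the boundary either cuts off a disk or is nonseparating; in the latter case we call it \emph{crossing}. One-sided curves in the band meet each other and meet every crossing arc.

Lawrencenko and Negami \cite{LN} found 25 irreducible triangulations of the Klein bottle by cutting the surface into rectangles, listing partial structures inside them, and examining the combinations. Sulanke \cite{S} repaired two steps of that analysis and found four more, which gave the following theorem. He later confirmed it by computer \cite{Sgen}.

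\begin{thm}\label{main}
Up to equivalence, the Klein bottle has exactly $29$ irreducible triangulations.
\end{thm}

Our proof uses no result of these papers and no classification on another surface. Let $e=e(G)$ be the least length of a cycle of $G$ which is an equator, with $e=\infty$ if there is none.

\begin{lem}\label{long}
The irreducible triangulations with $e\ge6$ are the $11$ in Table~\ref{tlayer}.
\end{lem}

\begin{lem}\label{short}
Every irreducible triangulation with $e\le5$ is one of the $18$ in Table~\ref{tjoin}.
\end{lem}

In Section~\ref{list} we describe the 29 triangulations, check that those of Table~\ref{tjoin} are irreducible, and show that no two of the 29 are equivalent. Theorem~\ref{main} then follows from the two lemmas. Section~\ref{tools} contains two tools. Lemma~\ref{long} is proved in Section~\ref{layers}, and Lemma~\ref{short} in Sections~\ref{bands} and~\ref{joins}.

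Several ingredients are not new. The case $e=3$ is the crosscap type of \cite{LN}, and the bands $A$ and $B$ below are Barnette's two irreducible triangulations of the projective plane \cite{B} with a face removed. The bands $Y$ and $P_\emptyset$ appear in \cite{CLQV}. The triangulations of Table~\ref{tlayer} are those which \cite{S} obtains by adding diagonals to a $3\times3$ grid and counting up to symmetry. The crossing argument in Lemma~\ref{tri} is that of \cite[Theorem 1]{Sgen} and goes back to \cite{B,L}. Our treatment of quadrilaterals in Section~\ref{bands} is in the spirit of \cite[Lemma 3]{LN}. Lemma~\ref{height} is the usual shortest-path potential; for related ideas on surfaces see Schrijver \cite{Sch}.

\section{List of Irreducible Triangulations}\label{list}

The names in the tables are those of \cite{LN,S}. Degree sequences are written without commas, except when a degree is 10.

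\subsection{Layered triangulations}

Draw disjoint triangles $C_k=f_ks_kt_k$, $k\in\mathbb Z$, in order around the cylinder, all in the same direction. \emph{Layer $k$} is the annulus between $C_k$ and $C_{k+1}$. We triangulate it by six edges $x_ky_{k+1}$, called \emph{rungs}, in one of two ways.
\begin{itemize}
\item The layer has \emph{type} O, and $x_ky_{k+1}$ is a rung when $x\ne y$.
\item The type of the layer is a linear order $\ge_k$ on $\{f,s,t\}$, and $x_ky_{k+1}$ is a rung when $x\ge_k y$. We write the order as a word, greatest letter first.
\end{itemize}
Name the three letters $1,2,3$, increasing in the second case, and use primes on $C_{k+1}$. In the two cases the rungs follow one another around the annulus in the orders
\begin{equation}\label{rungs}
12',\ 13',\ 23',\ 21',\ 31',\ 32'\qquad\text{and}\qquad 11',\ 21',\ 22',\ 32',\ 33',\ 31'.
\end{equation}

Let $\sigma$ fix $f$ and exchange $s$ and $t$. Choose types for layers $0,1,2$, and give layer $k+3$ the image under $\sigma$ of the type of layer $k$. Identifying each $x_k$ with $\sigma(x)_{k+3}$ gives a \emph{layered} triangulation of the Klein bottle. It has nine vertices. It has $e\ge6$, because an equator lifts to a path from some $C_k$ to $C_{k+6}$. The degree of $x_k$ is $6+r_k(x)-r_{k-1}(x)$, where $r_k(x)\in\{1,2,3\}$ is the rank of $x$ from below in $\ge_k$, and $r_k(x)=2$ for type O.

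\begin{table}[ht]
\centering
\caption{Layered triangulations, with the types of layers $0,1,2$.}\label{tlayer}
\medskip
\begin{tabular}{lll|lll}
\hline
Name & Types & Degrees & Name & Types & Degrees\\ \hline
Kh14 & O, O, O & 666666666 & Kh23 & $stf,\ tsf,\ stf$ & 777666555\\
Kh22 & O, $stf,\ fst$ & 877665555 & Kh16 & $sft,\ tfs,\ sft$ & 888666444\\
Kh24 & O, $stf,\ fts$ & 877666554 & Kh21 & $stf,\ tsf,\ sft$ & 877765554\\
Kh15 & O, $sft,\ tfs$ & 877666554 & Kh19 & $stf,\ tsf,\ fst$ & 887666544\\
 & & & Kh18 & $stf,\ tfs,\ sft$ & 887765544\\
 & & & Kh17 & $stf,\ tfs,\ fst$ & 877776444\\
 & & & Kh20 & $stf,\ fts,\ sft$ & 888655554\\ \hline
\end{tabular}
\end{table}

\subsection{Joins of two bands}

Table~\ref{tband} lists triangulated M\"obius bands with boundary cycle $0,1,\dots,m-1$, read modulo $m$. A \emph{diagonal} is a pair of nonconsecutive boundary vertices. A \emph{chord} is a diagonal which is an edge of the band. Most of the bands are given by the links of their interior vertices $p,q,r$.

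The band $P_\emptyset$ has the five faces $\{i,i+1,i+3\}$. For a set $S$ of pairwise disjoint diagonals of the pentagon, $P_S$ is obtained from $P_\emptyset$ by deleting each chord in $S$ and putting a vertex of degree 4 in the resulting quadrilateral.

\begin{table}[ht]
\centering
\caption{The bands.}\label{tband}
\medskip
\begin{tabular}{cllll}
\hline
$m$ & Band & Description & Chords & Needs\\ \hline
3 & $A$ & $p:01q2r,\quad q:1r02p,\quad r:12p0q$ & & \\
3 & $B$ & $Y$ on the cycle $01uv$, and faces $21u,\ 2uv,\ 2v0$ & & \\
4 & $X$ & $p:01q32,\quad q:1203p$ & $02$ & \\
4 & $Y$ & $p:0132,\quad q:1203$ & $02,13$ & \\
4 & $Z_1$ & $p:0q2r,\quad q:01r32p,\quad r:12p03q$ & & $02$\\
4 & $Z_2$ & $p:0q21r,\quad q:01r32p,\quad r:1p03q$ & & $02,13$\\
5 & $P_S$ & see the text & all but $S$ & $S$\\
5 & $Q$ & $p:01q43,\quad q:1204p$,\quad and face $023$ & $02,03$ & $13,24$\\
5 & $T$ & $p:0q32r,\quad q:01r43p,\quad r:12p04q$ & & $02$\\ \hline
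\end{tabular}
\end{table}

The last column lists diagonals which the band \emph{needs}: they are edges of any irreducible triangulation containing the band. Indeed, the links show that a nonfacial triangle on the edge $p2$ of $Z_1$, $Z_2$, or $T$ must use $02$. Likewise $r3$ in $Z_2$ requires $13$, and $p3$ and $q2$ in $Q$ require $13$ and $24$. In $P_S$, a vertex of degree 4 requires the chord it replaced.

Take bands $N$ and $N'$ with the same $m$. Write $a_i$ and $b_i$ for their boundary vertices, and let $D$ be a proper subset of $\mathbb Z_m$. The \emph{join} is formed as follows. Identify $a_i$ with $b_i$ for $i\notin D$, and identify boundary edges whose ends have been identified. Add an edge $a_ib_i$ for each $i\in D$. Whenever $i,i+1\in D$, add one of the two \emph{braces} $a_ib_{i+1}$ and $a_{i+1}b_i$. The holes between the bands are now triangles, and we fill them with faces. The result is a Klein bottle. We impose three conditions, the first of which says that the graph is simple.
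\begin{itemize}
\item[(J1)] Every diagonal which is a chord of both bands has an end in $D$.
\item[(J2)] Every $i\in D$ is an end of a diagonal $ij$ with $j\notin D$ which is a chord of both bands.
\item[(J3)] Every diagonal needed by one band is a chord of the other and has no end in $D$.
\end{itemize}
The joins in Table~\ref{tjoin} satisfy these conditions. There a superscript $+$ means that the boundary labels are increased by 1.

\begin{table}[ht]
\centering
\caption{Joins.}\label{tjoin}
\medskip
\begin{tabular}{clllll}
\hline
$m$ & Name & $N,\ N'$ & $D$ & Braces & Degrees\\ \hline
3 & Kc1 & $A,\ A$ & $\emptyset$ & & 888555555\\
 & Kc2 & $A,\ B$ & $\emptyset$ & & 9976655544\\
 & Kc3 & $B,\ B$ & $\emptyset$ & & 10,10,6,6,6,6,6,4,4,4,4\\
 & Kc4 & $B,\ B^+$ & $\emptyset$ & & 10,8,8,6,6,6,6,4,4,4,4\\ \hline
4 & Kh8 & $Z_2,\ Y$ & $\emptyset$ & & 887765544\\
 & Kh9 & $Z_1,\ Y$ & $\emptyset$ & & 887766444\\
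 & Kh11 & $Z_1,\ X$ & $\emptyset$ & & 886666554\\
 & Kh3 & $X,\ X^+$ & $\emptyset$ & & 77775555\\
 & Kh10 & $X,\ X$ & $\{0\}$ & & 877665555\\
 & Kh7 & $X,\ Y$ & $\{0\}$ & & 888665544\\
 & Kh25 & $Y,\ Y$ & $\{0,1\}$ & $a_0b_1$ & 9977664444\\ \hline
5 & Kh4 & $T,\ P_\emptyset$ & $\emptyset$ & & 76666665\\
 & Kh5 & $Q,\ P_\emptyset$ & $\{0\}$ & & 77766555\\
 & Kh13 & $P_{\{13,24\}},\ P_{\{14\}}$ & $\{0\}$ & & 887775444\\
 & Kh12 & $P_{\{02\}},\ P_{\{03\}}$ & $\{1,4\}$ & & 888665544\\
 & Kh6 & $P_{\{24\}},\ P_\emptyset$ & $\{0,1\}$ & $a_0b_1$ & 77766654\\
 & Kh1 & $P_\emptyset,\ P_\emptyset$ & $\{0,1,2\}$ & $a_0b_1,\ a_1b_2$ & 77666655\\
 & Kh2 & $P_\emptyset,\ P_\emptyset$ & $\{0,1,2\}$ & $a_1b_0,\ a_1b_2$ & 77766555\\ \hline
\end{tabular}
\end{table}

These 18 joins are irreducible. The graph of $A$ is $K_6$, and the graph of $B$ is $K_4$ with three more vertices adjacent to all of it. In both, every edge lies in at least three triangles. This settles $m=3$.

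For each band in a row with $m=4$, at least one diagonal is an edge of the join. For each band in a row with $m=5$, all five are. The triangles formed by these diagonals with two boundary edges are nonfacial, and they cover all boundary edges and chords. An edge between interior vertices lies in $pq0$ (for $X$ and $Q$) or in $pqr$. In each link of an interior vertex, every boundary vertex is joined, by a boundary edge or by one of these diagonals, to a vertex not next to it in the link. This covers the other edges of the bands. An edge $a_ib_i$ lies in the triangle given by (J2). Finally, a brace over $i,i+1$ forms a nonfacial triangle with $a_2=b_2$ in Kh25, and with $a_{i+3}=b_{i+3}$ when $m=5$.

\subsection{Nonequivalence}

The degree sequences separate the 29 triangulations, except for five pairs. Kh8 and Kh10 have equators of length 4, so they differ from the layered Kh18 and Kh22. The two vertices of degree 4 have the same neighbors in Kh7 but not in Kh12. The three vertices of degree 7 span a face in Kh2 ($a_1a_3a_4$) but not in Kh5 ($a_0a_1a_4$). The two vertices of degree 5 are adjacent in Kh15 ($s_0,t_1$) but not in Kh24 ($f_0,f_1$).

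\section{Triangles and Heights}\label{tools}

From now on $G$ is an irreducible triangulation of the Klein bottle, and $\widetilde G$ is its lift to the cylinder.

\begin{lem}\label{tri}
Every nonfacial triangle of $G$ is essential. Every vertex has degree at least $4$ and lies on a triangle which is a longitude.
\end{lem}

\begin{proof}
Suppose that some nonfacial triangle bounds a disk, and choose the disk minimal. It has a vertex in its interior. A nonfacial triangle through this vertex cannot leave the disk, since the three boundary vertices are already joined to each other. It therefore bounds a smaller disk, a contradiction.

Each vertex in the link of a vertex $w$ is adjacent to a vertex of the link not next to it. In particular $w$ has degree at least 4. Choose such an adjacent pair $u,v$ as close together in the link as possible. Let $x$ lie strictly between them on a shortest arc, and let $x,y$ be another such pair. By the choice of $u,v$, the vertex $y$ is not on that arc. The triangles $wuv$ and $wxy$ thus cross exactly once, so one of them is one-sided.
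\end{proof}

\begin{lem}\label{height}
Let $\lambda=\frac12\min(e,6)$. There is a function $h$ on the vertices of $\widetilde G$ such that $h(\tau v)=h(v)+\lambda$ for all $v$, and $|h(u)-h(v)|\le1$ for all edges $uv$. If $e\ge6$, it can be taken to have integer values.
\end{lem}

\begin{proof}
Longitudes have length at least $\lambda$, and equators have length at least $2\lambda$. A closed walk splits into cycles and edges traversed back and forth, so one with winding number $k$ has length at least $\lambda|k|$. Fix a vertex $o$ of $\widetilde G$ and let $d$ denote distance in $\widetilde G$. Then $d(o,\tau^ko)\ge\lambda|k|$, so the numbers $d(v,\tau^ko)+\lambda k$, $k\in\mathbb Z$, are at least $-d(v,o)$. Let $h(v)$ be the least of them.
\end{proof}

We call $h$ the \emph{height}. The change of height along a directed edge of $G$ does not depend on the lift, and we call it the \emph{rise}. The total rise of a closed walk is $\lambda$ times its winding number.

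\section{Construction of the Layered Triangulations}\label{layers}

In this section we prove Lemma~\ref{long}. Assume $e\ge6$. Heights are integers, and every edge of a longitude of length 3 has rise $\pm1$, with the same sign along the longitude. By Lemma~\ref{tri}, every vertex of $\widetilde G$ has both a higher and a lower neighbor.

\step{Step 1. Each height is taken on a single cycle.}
Fix $k$. Let $U$ and $L$ be the sets of vertices of height greater than $k$ and less than $k$. From any vertex we can climb indefinitely, and a whole end of the cylinder lies above height $k$. Hence $U$ induces a connected subgraph, and so does $L$.

The link of a vertex $v$ of height $k$ passes from $U$ to $L$ and back, so it contains at least two vertices of height $k$. It cannot contain three, for these would form a $K_{3,3}$ minor with $v$, $U$, and $L$ in the planar graph $\widetilde G$. So there are exactly two, and they separate an arc in $U$ from an arc in $L$. The finitely many vertices of height $k$ thus induce disjoint cycles, each with $U$ on one side and $L$ on the other. There is only one such cycle $C_k$, since a second would lie on one side of the first and yet have neighbors in both $U$ and $L$. Each face between $C_k$ and $C_{k+1}$ has an edge on one of them and its apex on the other.

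\step{Step 2. Each $C_k$ is a triangle.}
An edge $uv$ of $C_k$ has rise 0, so a nonfacial triangle containing it is a meridian and lifts to a triangle $uvw$. Suppose that $C_k$ has length at least 4. Then $w$ lies on $C_{k-1}$ or $C_{k+1}$. The part of the link of $w$ on $C_k$ is a path which contains $u$ and $v$ but not the edge $uv$. So, on its side of $C_k$, the vertex $w$ is the apex of every edge of $C_k$ except $uv$. This can happen for only one edge $uv$ on each side. But $C_k$ has more than two edges, a contradiction.

\step{Step 3. $G$ is layered.}
Between $C_k$ and $C_{k+1}$ there is a ring of six faces, three based on each triangle. No three consecutive faces are based on the same triangle, since $G$ is simple. Up to reflection this leaves two cyclic patterns, which are those of \eqref{rungs}. In each, the matching $i\mapsto i'$ preserves the direction around the cylinder. It is also determined by the graph: by nonadjacency in the first pattern, and by the numbers of rungs at the vertices in the second. These matchings link the vertices of $\widetilde G$ into three strands, which $\tau$ permutes. Since $\tau$ reverses orientation and takes $C_k$ to $C_{k+3}$, it fixes one strand $f$ and exchanges the other two, $s$ and $t$.

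\step{Step 4. The irreducible layered triangulations.}
In any layered triangulation, the edges of $C_k$ lie in the meridian $C_k$. In an ordered layer the rungs $21'$, $31'$, $32'$ lie in the meridians $231'$ and $31'2'$. Call the other rungs \emph{critical}. They are the rungs $x_kx_{k+1}$ of the ordered layers and all rungs of the layers of type O. The ends of a critical rung have only two common neighbors in $\widetilde G$, so a nonfacial triangle containing it must be a longitude. Hence the triangulation is irreducible if and only if
\begin{equation}\tag{$*$}
\text{every critical rung $x_ky_{k+1}$ extends to a path of rungs $x_k\,y_{k+1}\,z_{k+2}\,\sigma(x)_{k+3}$.}
\end{equation}
We may shift the index $k$ and exchange the names $s$ and $t$. We may also reverse the cylinder, which reverses the sequence of layers and each linear order. There are four cases, according to how many of layers $0,1,2$ have type O.

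\step{Three of type O.} Some $z$ differs from both $y$ and $\sigma(x)$, so $(*)$ holds. This is Kh14.

\step{Two of type O.} Let $g$ be the greatest letter in the ordered layer, say layer 2. The only rung of this layer at $g_3$ is $g_2g_3$. If $g\ne f$, then $\sigma(g)_0g_1$ is a rung which violates $(*)$, since $g_1g_2$ is not a rung. So $f$ is greatest. By reversal $f$ is also least, and this case does not occur.

\step{One of type O.} Let it be layer 0. A rung $x_1x_2$ satisfies $(*)$ when some $z\le_2x$ differs from $\sigma(x)$. This fails only if $x=f$ is least in layer 2. By reversal, $(*)$ for layer 2 says that $f$ is not greatest in layer 1. For layer 0, the rungs between $s$ and $t$ satisfy $(*)$ with $z=y$. The other four require that for each $u\in\{s,t\}$ there are $z,z'$ with
\[
f\ge_1z\ge_2u\qquad\text{and}\qquad u\ge_1z'\ge_2f .
\]
If $f$ is least in layer 1, the first relation makes it greatest in layer 2. The second relation gives the converse. In this situation $z=z'=f$ works, and we obtain Kh22 and Kh24. Otherwise $f$ is in the middle in both layers, and we may take layer 1 to be $sft$. The first relation with $u=s$ excludes $sft$ for layer 2. For $tfs$ both relations hold, with $z=z'=f$ for $u=s$ and $z=z'=t$ for $u=t$. This is Kh15.

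\step{None of type O.} Now $(*)$ says that for all $k$ and $x$ there is a $z$ with $x\ge_kz\ge_{k+1}\sigma(x)$. The letters $s,t$ have opposite orders in layers $k$ and $k+3$. So either their order alternates from layer to layer, or we may assume $s>t$ in layers $0,1,2$. In the latter case take $x=t$. Then $z$ must be $f$ for both $k=0$ and $k=1$, which gives $t>_1f>_1s$, a contradiction. Thus the order of $s,t$ alternates, and then $(*)$ always holds, with $z=x$ or $z=\sigma(x)$.

The only remaining choice is the cyclic word $r_0(f)r_1(f)r_2(f)$. Reversal reads it backwards and exchanges 1 with 3. The eleven cyclic words fall into the seven classes
\[
111\sim333,\quad 222,\quad 112\sim233,\quad 113\sim133,\quad 122\sim223,\quad 123,\quad 132 .
\]
These give, in order, the right half of Table~\ref{tlayer}. Lemma~\ref{long} is proved.\qed

\section{Construction of the Bands}\label{bands}

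Assume now that $e\le5$. A M\"obius band bounded by an equator of length $e$ in $G$ is \emph{minimal} if it contains no other such band.

\begin{lem}\label{minimal}
Up to renumbering its boundary, every minimal band appears in Table~\ref{tband}.
\end{lem}

\begin{proof}
Let $N$ be a minimal band with boundary $E$. If a path in $N$ cuts off a disk together with an arc of $E$, then the path is longer than the arc. Otherwise exchanging them would contradict the choice of $e$ or the minimality of $N$. So every chord is crossing. Also, a path $uwv$ through an interior vertex $w$ which cuts off a disk is part of a face $uwv$.

The universal cover of $N$ is a strip with an upper and a lower boundary line. Lift an interior vertex $w$ to the strip. Its neighbors on one line, if there are any, form a \emph{contact} of $w$. By the previous paragraph, a contact is either one vertex or the two ends of an edge of $E$ with apex $w$. The contacts of $w$ are disjoint in $G$, since $G$ is simple. A path $uwv$ with $u,v$ in different contacts is crossing.

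Consider a nonfacial triangle through $w$. If it lies in $N$, it is a longitude, since an equator would contradict minimality. Otherwise its third edge is a diagonal of $E$ outside $N$, and the ends of this edge lie in different contacts of $w$.

\step{Step 1. If some interior vertex $w$ has fewer than two contacts, then $N=B$.}
All nonfacial triangles through $w$ are longitudes in $N$. Cap $E$ with a disk to obtain a projective plane, and remove the open star of $w$. This leaves a M\"obius band bounded by the link of $w$. The edges opposite $w$ in the nonfacial triangles are crossing arcs of this band, and every vertex of the link is an end of one of them. So they cut it into disks, each bounded by two of these arcs and at most one link edge on either side. Each disk is therefore bounded by a cycle of length 3 or 4.

Let $R$ be the cycle whose disk contains the cap. It bounds a M\"obius band $N_0\subseteq N$. If $R$ had length at most $e$, then $R=E$ by minimality, and the ends of an arc in $R$ would lie in different contacts of $w$. Hence $e=3$ and $R$ has length 4.

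The vertex $w$ is adjacent to all of $R$ but to at most two vertices of $E$. So some $z\in E$ is not on $R$, and hence not in $N_0$. The vertex $z$ has at least two neighbors interior to $N$, since a single one would have all of $E$ in one contact. Take two of them, $u$ and $v$, such that $zuv$ is a face. The edges $zu$ and $zv$ lie in longitudes $zuu'$ and $zvv'$ in $N$. These must meet the core of $N_0$, so $uu'$ and $vv'$ are crossing chords of $N_0$. They are distinct, since $zuv$ is a face. Thus $z$ is adjacent to all of $R$, and the two chords cut $N_0$ into two quadrilaterals.

In each quadrilateral the opposite corners are already joined by edges of $R$, so there is a vertex inside. Every nonfacial triangle through this vertex leaves the quadrilateral, so all its neighbors are corners. By Lemma~\ref{tri} it is adjacent to all four corners and is the only vertex inside. Hence $N_0=Y$. The four triangles formed by $z$ and an edge of $R$ miss the core of $N_0$, so each is a face or, by minimality, is $E$. They are not all faces, since $z\in E$. So exactly three are faces, and $N=B$.

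\step{Step 2. The links.}
From now on every interior vertex has two contacts. Let $H$ be the graph induced by the interior vertices. No face has all its vertices in $H$, for they would form a $K_{3,3}$ minor in the strip with the two lines and the center of the face. So the link of an interior vertex consists of its two contacts and two \emph{gaps}, one on the left and one on the right. Each gap is either a chord or a single interior vertex. In particular an edge of $H$ has one apex on each line.

Every edge $pq$ of $H$ lies in a longitude $pqx$ in $N$, and this longitude meets every crossing path. Therefore
\begin{equation}\label{meet}
\text{$x$ is an end of every chord, and $\{x\}$ is a contact of every interior vertex not on $pqx$.}
\end{equation}
If $x\in E$, then $x$ is in the upper contact of one of $p,q$ and the lower contact of the other, because $pqx$ is one-sided.

\step{Step 3. If $H$ contains a triangle, then $N$ is $A$, $Z_1$, $Z_2$, or $T$.}
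The triangle is not a face, so it is a longitude. By \eqref{meet} there are no chords and no other interior vertices. The six contacts form a cyclic sequence along $E$, each beginning where the previous one ends, and opposite terms belong to the same interior vertex. Exactly $6-e$ of them are single vertices. No two single contacts are consecutive, since otherwise a vertex of $E$ would lie in four consecutive contacts, two of them opposite. For $e=3$ the single contacts alternate, and $N=A$. For $e=4$ they are opposite or two apart, and $N$ is $Z_1$ or $Z_2$. For $e=5$ we get $T$.

\step{Step 4. If $H$ has an edge but no triangle, then $N$ is $X$ or $Q$.}
Suppose that $H$ has two edges $pq$ and $rs$, with $p\ne r,s$. Let $pqx$ and $rsy$ be longitudes, so that $x,y\in E$. By \eqref{meet}, $\{y\}$ is a contact of $p$, say the lower one. Then $y$ is the lower apex of $pq$, so $y\ne x$. Thus $x$ is in the upper contact of $p$, and the lower contact of $q$ is $\{x,y\}$. Applying \eqref{meet} again gives two conclusions. First, $q$ is $r$ or $s$, so any two edges of $H$ meet. Second, there is no chord, because its ends would be the consecutive vertices $x$ and $y$. So $H$ is 2-regular and its edges meet pairwise. This makes $H$ a triangle, a contradiction.

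Hence $H$ has only one edge $pq$. There is no third interior vertex, since by \eqref{meet} it would have degree at most 3. Number $E$ increasingly to the right so that $x=0$. We may assume that $p$ is to the left of $q$ and has $0$ in its upper contact. The left gap of $p$ is a chord with upper end $0$, and the right gap of $q$ is a chord with lower end $0$. The upper contacts of $p$ and $q$ form a path of length at most 2 from $0$ to the other end of the second chord. The ends of a chord are not consecutive, so these contacts are $\{0,1\}$ and $\{1,2\}$. Likewise the lower contacts are $\{-2,-1\}$ and $\{-1,0\}$. If $e=4$, then $N=X$. If $e=5$, the edge $23$ must have apex $0$, and $N=Q$.

\step{Step 5. If $H$ has no edge, then $N$ is $Y$ or $P_S$.}
Each interior vertex has degree 4, and both its gaps are chords. A face without an interior vertex has two chords and one edge of $E$. So $e\ge4$, and the chords cut $N$ into triangles and into quadrilaterals with a central vertex. Moving to the right along the strip, a chord $(i,j)$ is followed by $(i+1,j)$ or $(i,j+1)$ across a triangle, and by $(i+1,j+1)$ across a quadrilateral. One trip around $N$ passes each edge of $E$ once. For $e=4$ only quadrilaterals are possible, and $N=Y$. For $e=5$ we run once through the cyclic sequence $02,03,13,14,24$, and each quadrilateral skips one term. The skipped terms are not consecutive, so they form a set $S$ of disjoint diagonals, and $N=P_S$.
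\end{proof}

\section{Construction of the Joins}\label{joins}

We keep the assumption $e\le5$. Take an equator of length $e$, and choose a minimal band on each side of it. Call these bands $N$ and $N'$, with boundaries $E$ and $E'$.

\begin{lem}\label{join}
$G$ is a join of $N$ and $N'$ satisfying \textup{(J1)--(J3)}.
\end{lem}

\begin{proof}
Let $W$ be the union of the faces in neither band. The complement of the cores of $N$ and $N'$ is an annulus. So a path which has its ends on $E$, is otherwise outside $N$, and avoids the interior of $N'$ cuts off a disk with an arc of $E$. Exchanging the two gives an equator. Call an edge \emph{new} if it is in neither band. No new edge has both ends on $E$, since it would give a shorter equator. The same holds for $E'$.

We claim that every new edge $uv$ has one of two properties:
\begin{itemize}
\item[(a)] it lies on an equator of length $e$;
\item[(b)] for some $x\in E\cap E'$, one of $ux,vx$ is a chord of $N$ and the other is a chord of $N'$.
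\end{itemize}
Let $uvx$ be an essential triangle. If it enters the interiors of both bands, then (b) holds. If it enters neither, it is an equator, and (a) holds. Suppose it enters only the interior of $N$. One end of $uv$, say $v$, is outside $N$, so $ux$ is a chord of $N$. The path $uvx$ can then replace an arc of $E$ of length at least 2, and (a) holds. This proves the claim.

An equator of length $e$, suitably directed, has total rise $2\lambda=e$, so each of its edges has rise 1. Direct $E$ and $E'$ in this way. If $W$ is empty, then $G$ is a join with $D=\emptyset$. Otherwise take a face of $W$. Its three rises sum to zero, so they are not all $\pm1$. Hence it has a new edge satisfying (b), and $E$ meets $E'$.

Every vertex of $W$ lies on $E\cup E'$. Otherwise all the edges at some vertex $v$ would satisfy (a). In $\widetilde G$ the neighbors of $v$ would then have heights $h(v)\pm1$, with both signs occurring. This is impossible, since heights change by at most 1 along the link.

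The common vertices divide $E$ and $E'$ into pairs of arcs. Each pair is a common edge or bounds a disk of $W$. The total rise around the disk is zero, so the two arcs have the same length. We can therefore number $E$ as $a_i$ and $E'$ as $b_i$ so that the common vertices are $a_i=b_i$ for $i$ outside some set $D$.

Consider the disk between consecutive common vertices with indices $i<j$. Each new edge in it has the form $a_kb_l$ with $i<k,l<j$. Its rise is $l-k$, so $|l-k|\le1$. These edges run from $a_{i+1}b_{i+1}$ to $a_{j-1}b_{j-1}$, one index increasing by 1 at each step. So they consist of all the edges $a_kb_k$ with one brace between each two. Thus $G$ is a join.

Condition (J1) holds because $G$ is simple. An edge $a_ib_i$ has rise 0, so it satisfies (b), which is (J2). A diagonal needed by $N$ is an edge outside $N$ with both ends on $E$. It is not new, so it belongs to $N'$ and has both ends on $E\cap E'$. The same holds with the bands exchanged, which gives (J3).
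\end{proof}

\begin{proof}[Proof of Lemma~\ref{short}]
By Lemmas~\ref{minimal} and~\ref{join}, it remains to solve (J1)--(J3) for the bands of Table~\ref{tband}. We may exchange the two bands and apply a symmetry of the $e$-gon to both. If either band has no chord, then $D=\emptyset$ by (J2).

\step{Case $e=3$.}
Here $D=\emptyset$. Every permutation of the boundary vertices extends to a symmetry of $A$, and the exchange of $0$ and $1$ extends to a symmetry of $B$. So there is one join of $A$ with $A$, one of $A$ with $B$, and two of $B$ with $B$. These are Kc1--Kc4.

\step{Case $e=4$.}
Every symmetry of the square which preserves the chords of $X$, or of $Y$, extends to that band. If one band is $Z_1$ or $Z_2$, then $D=\emptyset$ and the other band has the needed chords. This gives Kh8, Kh9, and Kh11. Otherwise both bands are $X$ or $Y$. By (J1) and (J2), $D$ consists of one end of each common chord. Two copies of $X$ give Kh3 or Kh10, according as their chords differ or agree. The bands $X$ and $Y$ give Kh7. Two copies of $Y$ give Kh25, since exchanging the bands exchanges the two possible braces.

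\step{Case $e=5$.}
Suppose that $N=T$. It has no chord, so $D=\emptyset$ and $N'$ needs nothing. Thus $N'=P_\emptyset$, and we have Kh4.

Suppose that $N=Q$. By (J3), $D\subseteq\{0\}$ and $N'$ has the disjoint chords $13$ and $24$. So $N'=P_S$ for some $S$, and $S\subseteq\{02,03\}$ by (J3). The diagonals $02$ and $03$ meet, so one of them is not in $S$ and is a common chord. Then $D=\{0\}$ by (J1), and $S=\emptyset$ by (J3). This is Kh5.

Finally let $N=P_S$ and $N'=P_{S'}$. By (J1) and (J3), the diagonals with no end in $D$ are partitioned into the two matchings $S$ and $S'$. The five diagonals form an odd cycle, so $D\ne\emptyset$. By (J2), $D$ contains no triple $\{i,i+2,i+3\}$. Up to symmetry $D$ is therefore
\[
\{0\},\qquad \{1,4\},\qquad \{0,1\},\qquad\text{or}\qquad \{0,1,2\}.
\]
The diagonals with no end in $D$ form a path with $3$, $2$, $1$, or $0$ edges respectively, so the pair $\{S,S'\}$ is determined. The first two sets give Kh13 and Kh12. The third gives Kh6, since the reflection exchanging $0$ and $1$ preserves both bands and exchanges the two possible braces. For the fourth, the four choices of braces are paired by exchanging the bands, and they give Kh1 and Kh2.
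\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Remarks}

First, the proof places a triangulation with $e\le5$ in a row of Table~\ref{tjoin} with $m=e$. Since no two rows are equivalent, the numbers of irreducible triangulations with $e=3$, $e=4$, $e=5$, and $e\ge6$ are $4$, $7$, $7$, and $11$.

Second, the four triangulations added in \cite{S} require no separate treatment. Kh22, Kh23, and Kh24 are among the solutions of $(*)$, and Kh25 is the only join of two copies of $Y$.

Third, the names serve only for comparison with \cite{LN,S} and play no part in the proof. The degree sequence printed under Kh11 in the arXiv version of \cite{S} has an odd sum. The triangulation drawn there has the sequence given in Table~\ref{tjoin}.

\begin{thebibliography}{9}

\bibitem{B} D. Barnette, Generating the triangulations of the projective plane, \emph{J. Combin. Theory Ser. B} 33 (1982), 222--230.

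\bibitem{CLQV} M.-J. Ch\'avez, S. Lawrencenko, A. Quintero, and M. T. Villar, Irreducible triangulations of the M\"obius band, arXiv:1306.3550.

\bibitem{L} S. Lawrencenko, Irreducible triangulations of the torus, \emph{Ukrain. Geom. Sb.} 30 (1987), 52--62; English translation, \emph{J. Soviet Math.} 51 (1990), 2537--2543.

\bibitem{LN} S. Lawrencenko and S. Negami, Irreducible triangulations of the Klein bottle, \emph{J. Combin. Theory Ser. B} 70 (1997), 265--291.

\bibitem{MP} B. Martelli and C. Petronio, A new decomposition theorem for 3-manifolds, arXiv:math/0105034.

\bibitem{Sch} A. Schrijver, Disjoint circuits of prescribed homotopies in a graph on a compact surface, \emph{J. Combin. Theory Ser. B} 51 (1991), 127--159.

\bibitem{S} T. Sulanke, Note on the irreducible triangulations of the Klein bottle, \emph{J. Combin. Theory Ser. B} 96 (2006), 964--972; arXiv:math/0407008.

\bibitem{Sgen} T. Sulanke, Generating irreducible triangulations of surfaces, arXiv:math/0606687.

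\end{thebibliography}

\end{document}
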